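# The exact range of the excessive bias restriction for projection structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belitser and Nurushev constructed confidence balls of oracle size for a vector approximated by a family of linear subspaces. Their balls cover the truth under an *excessive bias restriction* (EBR), provided that the family satisfies a union condition and the penalty constant $\tau$ in the EBR is large. In the first part we find the exact range of $\tau$. If $\alpha$ is the exponential moment constant of the noise and $\nu$ is the entropy constant of the family, such balls exist uniformly over families if and only if $\tau>(1+\sqrt{1+\nu})^2/\alpha$. For Gaussian noise the threshold is the positive root of $\tau-\log(1+\tau)=2\nu$. In the distribution-free setting we determine the optimal inflation of the radius up to a factor depending only on $\nu$, and we show that the EBR is necessary as well as sufficient. The union condition cannot simply be deleted. We replace it by a weaker condition, which holds for every family when the noise is sub-Gaussian. In the second part we apply the results to clustering, biclustering and smoothness structures.

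# Part I. Theory

## 1. Introduction

Consider the observation
$$Y=\theta+\sigma\xi\in\mathbb R^N,\qquad \mathbb E\xi=0,$$
where $\sigma>0$ is known. The law of $\xi$ is unknown and may depend on $\theta$. We are given a finite or countable family of linear subspaces $\{\mathbb L_I,\ I\in\mathcal I\}$, with projections $\mathrm P_I$ and complexities $\rho(I)\in[0,\infty)$. The approximation errors and the *oracle rate* are
$$a_I(\theta)=\|\theta-\mathrm P_I\theta\|^2,\qquad r^2(\theta)=\min_{I}\{a_I(\theta)+\sigma^2\rho(I)\}.$$

In general, a confidence ball cannot both cover every $\theta$ and have radius of order $r(\theta)$ at every $\theta$; see [1, 15]. The usual remedy is to give up coverage at some *deceptive* parameters. Call a minimizer of $a_I(\theta)+\tau\sigma^2\rho(I)$ a *$\tau$-oracle* of $\theta$. For $t\ge0$ and $\tau>0$, the EBR class is
$$\Theta_{\rm eb}(t,\tau)=\{\theta:\ a_I(\theta)\le t\sigma^2(1+\rho(I))\ \text{ for some $\tau$-oracle $I$ of }\theta\}.$$

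The main result of Belitser and Nurushev [5, Theorem 4.3] is a ball that has oracle size everywhere and covers $\theta$ uniformly over $\Theta_{\rm eb}(t,\tau)$. It has three hypotheses, recalled in Section 3.2: a moment condition (A1) with constant $\alpha\le1$, an entropy condition (A2) with constant $\nu$, and a union condition (A3). The definitions in [5] also force
$$\tau>(10.5+24\nu)/\alpha. \tag{1.1}$$

The EBR was introduced in [3] as a relaxation of the polished tail condition of [19]. Versions for sparse models appear in [4, 6, 9, 20]. The converse results closest to ours concern particular structures in Gaussian noise. Nickl and Szabó [16] study the weakest self-similarity condition. Castillo and Szabó [9] show that the sparse EBR cannot be much weakened in a minimax sense. For neural networks, Ohn [17] shows that the radius must grow like the square root of the analogue of $t$. We know of no converse results for general projection structures.

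## 2. The scope of the paper

### 2.1. The range of $\tau$ and the size of the ball

The classes $\Theta_{\rm eb}(t,\tau)$ grow as $\tau$ decreases, and a larger $t$ does not make up for a larger $\tau$. For example, let $\mathbb L_I$ be spanned by the first $I\ge0$ basis vectors, with $\rho(I)=I$, and let $\tau_1<u<\tau_2$. Then $\sigma\sqrt{uk}\,e_k$ lies in $\Theta_{\rm eb}(0,\tau_1)$ for all $k$, but it lies in $\Theta_{\rm eb}(t,\tau_2)$ only if $t\ge uk$. So $\tau$ decides which signals can be covered at all.

We replace (1.1) by
$$\tau>\tau^*=\frac{(1+\sqrt{1+\nu})^2}{\alpha} \tag{2.1}$$
and show that the result is false for $\tau\le\tau^*$. Above the threshold, the best coefficient of the approximation error in the squared radius is of order $(t+\tau^*)/(\sqrt\tau-\sqrt{\tau^*})^2$.

We also find the exact threshold $\tau_G$ for standard Gaussian noise. That noise satisfies (A1) with $\alpha=0.4$. For $\nu=1$, the theorem in [5] then needs $\tau>87$, whereas $\tau^*\approx14.6$ and $\tau_G\approx3.51$.

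### 2.2. The union condition

Condition (A3) was left open in [5] for clustering, and it fails for biclustering. We use instead a weaker condition on the noise, which covers all families under sub-Gaussian noise. Some such condition is needed: under (A1) and (A2) alone, even estimation at the oracle rate can be impossible.

### 2.3. Necessity of the EBR

We ask at which parameters coverage is possible for a set that stays within oracle distance of the truth. Under a uniform version of (A1) we answer this for every family, with no union condition. Under (A3) the answer is exactly the EBR with $\tau>4/\alpha$.

### 2.4. Origin of the methods

Our center is the $Q$-aggregate of [7, 11, 18], written in dual form, and Lemma 5.1 is a version of [7, Proposition 3.2]. Choosing a radius by tests goes back to [1, 13], and our test statistics are of the kind used in [2]. The index in Section 4.4 is a modulus of continuity in the spirit of [8, 12]. Theorem 4.1(ii) resembles the null space argument of [10]. The Gaussian lower bound uses a truncated second moment, as in [14].

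### 2.5. Organization of the rest of the paper

Section 3 gives the conditions and the construction, Section 4 the results, and Section 5 the proofs. Part II contains the examples.

## 3. Preliminaries

### 3.1. Notation

Let $\mathrm P_{I,J}$ be the projection onto $\mathbb L_I+\mathbb L_J$. Then $\mathrm Q_{I,J}=\mathrm P_{I,J}-\mathrm P_I$ is a projection of rank at most $\dim\mathbb L_J$, and $\|\mathrm Q_{I,J}\theta\|^2\le a_I(\theta)$. The closed ball with center $x$ and radius $R$ is $B(x,R)$.

We assume throughout that $\{I:\rho(I)\le k\}$ is finite for every $k$, which follows from (A2). All noise laws have mean zero. Probabilities are outer probabilities where necessary. All lower bounds allow randomized procedures.

### 3.2. Conditions

The conditions of [5] are the following.

**Condition (A1).** $\mathbb E\exp\{\alpha\|\mathrm P_I\xi\|^2\}\le e^{\rho(I)}$ for all $I$.

**Condition (A2).** $\sum_Ie^{-\nu\rho(I)}\le C_\nu$.

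**Condition (A3).** For all $I,J$ there is $I'$ with $\mathbb L_I\cup\mathbb L_J\subseteq\mathbb L_{I'}$ and $\rho(I')\le\rho(I)+\rho(J)$.

In [5] the exponent in (A1) is any $d_I\le\rho(I)$. We have taken $d_I=\rho(I)$, which gives all the laws covered by that theory.

We replace these three conditions by a single one on pairs of structures, with $\alpha>0$, $\nu\ge0$ and an arbitrary tail function $\psi$.

**Condition (P).** For every $I$ and $x\ge0$, the event
$$E_I(x)=\{\alpha\|\mathrm P_{I,J}\xi\|^2\le\rho(I)+(1+\nu)\rho(J)+x\ \text{ for all }J\}$$
has probability at least $1-\psi(x)$.

We also use a uniform version of (A1). Define the even convex function
$$W(v)=\max_J\big(\alpha\sigma^{-2}\|\mathrm P_Jv\|^2-\rho(J)\big)_+ .$$

**Condition (U).** $\mathbb P(W(\sigma\xi)>x)\le C_0e^{-x}$ for all $x\ge0$, where $C_0\ge1$.

Let $\mathcal U$ be the class of laws satisfying (U).

**Proposition 3.1.**

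(i) *(A1), (A2) and (A3) imply (P), with the same $\alpha,\nu$ and $\psi(x)=C_\nu e^{-x}$.*

(ii) *Let (A2) hold, let $\rho(I)\ge\dim\mathbb L_I$ for all $I$, and let $\mathbb Ee^{\langle u,\xi\rangle}\le e^{\|u\|^2/2}$ for all $u$. Then (P) holds with $\alpha=0.4$ and $\psi(x)=C_\nu e^{-x}$.*

(iii) *(A1) and (A2) imply (U), with $\alpha/(1+\nu)$ in place of $\alpha$ and $C_0=\max\{C_\nu,1\}$.*

(iv) *(U) and (A3) imply (P), with $\nu=0$ and $\psi(x)=C_0e^{-x}$.*

### 3.3. Construction of the center and the radius

Put $\mathrm{pen}(J)=2(1+\nu)\rho(J)/\alpha$ and $\mathrm{crit}(J)=\|Y-\mathrm P_JY\|^2+\sigma^2\mathrm{pen}(J)$. The center is
$$\hat\theta=\operatorname*{argmin}_{x\in\mathbb R^N}\ \max_J\big\{\|x-\mathrm P_JY\|^2-2\,\mathrm{crit}(J)\big\}. \tag{3.1}$$
For $(x,Y)$ in a bounded set, only finitely many $J$ can attain the maximum. The objective is strongly convex in $x$, so $\hat\theta$ is unique and continuous in $Y$.

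Fix $\tau>\tau^*$ and $0<\lambda<(\sqrt\tau-\sqrt{\tau^*})^2$. Then $\sqrt\lambda+\sqrt{(1+\nu)/\alpha}<\sqrt\tau-\sqrt{1/\alpha}$. Hence there are $\delta\in(0,1)$ and $c>0$, depending only on $\alpha,\nu,\tau,\lambda$, such that
$$\sqrt\lambda+\sqrt{\frac{1+\nu+\delta}{\alpha}}<c\le\sqrt{\tau(1-\delta)}-\sqrt{\frac{1+(2+\nu)\delta}{\alpha}}. \tag{3.2}$$
Call a structure $J$ *significant* if
$$\|\mathrm Q_{I,J}Y\|\ge c\sigma\sqrt{\rho(J)}\quad\text{for every $I$ with }\rho(I)\le\delta\rho(J). \tag{3.3}$$
Thus $J$ has to improve visibly on every much simpler structure.

Let $\hat\rho$ be the largest complexity of a significant structure, or $0$ if there is none. This maximum exists, since a significant $J$ has $\rho(J)\le\max\{\|Y\|^2/(c\sigma)^2,\ \delta^{-1}\min_I\rho(I)\}$. For $t,M\ge0$, the radius is given by
$$\hat R_M^2=(t+\kappa)\,\sigma^2(1+\hat\rho+2M),\qquad \kappa=3(2+\nu)/\alpha. \tag{3.4}$$

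## 4. Main results

### 4.1. Estimation with oracle rate

**Theorem 4.1.** (i) *Under (P), for all $\theta$, $I$ and $M\ge0$,*
$$\mathbb P_\theta\big(\|\hat\theta-\theta\|^2>a_I(\theta)+\kappa\sigma^2(\rho(I)+M)\big)\le\psi(M). \tag{4.1}$$

(ii) *Conversely, suppose that some estimator satisfies (4.1) for all $\theta,I,M$ and all laws in $\mathcal U$, with some $\kappa>0$ and $\psi(M)=He^{-mM}$, where $H\ge1$, $m>0$. Then every law in $\mathcal U$ satisfies (P) with $\nu=0$, $\psi(x)=C_0e^{1-x}$, and with $\alpha$ replaced by a constant depending only on $\kappa,H,m$.*

For Gaussian and independent sub-Gaussian noise, inequalities like (4.1) are known [7, 11]. Part (ii) shows that, for the class $\mathcal U$, (P) is exactly the condition under which the leading constant one is attainable.

### 4.2. Confidence ball under EBR

**Theorem 4.2.** *Let (P) hold, and let $\tau>\tau^*$ and $0<\lambda<(\sqrt\tau-\sqrt{\tau^*})^2$. The following hold for all $t,M\ge0$.*

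(i) *(Coverage.)*
$$\sup_{\theta\in\Theta_{\rm eb}(t,\tau)}\mathbb P_\theta\big(\theta\notin B(\hat\theta,\hat R_M)\big)\le\psi(\delta M).$$

(ii) *(Size.) For all $\theta\in\mathbb R^N$ and all $I$,*
$$\mathbb P_\theta\Big(\hat\rho>\max\Big\{\frac{a_I(\theta)}{\lambda\sigma^2},\ \frac{\rho(I)+M}{\delta}\Big\}\Big)\le\psi(M).$$

(iii) *If (A3) holds and $I$ is a $\lambda$-oracle of $\theta$, then $\mathbb P_\theta\big(\hat\rho>(\rho(I)+M)/\delta\big)\le\psi(M)$.*

**Remark 4.1.** Put $\hat r^2=\sigma^2(1+\hat\rho)$ and let $I$ be a $1$-oracle. By Proposition 3.1(i), parts (i) and (ii) give the coverage and size relations of [5, Theorem 4.3] for our center and radius. Since $\tau^*\le(4+2\nu)/\alpha$, the range (1.1) with $\alpha\le1$ permits $\lambda=1$. So part (iii) gives the stronger size relation of that theorem, under (A3) instead of the stronger condition (A3') assumed there.

### 4.3. Optimality of the threshold and of the radius

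**Theorem 4.3.** *Let $\alpha,\nu,\tau>0$ and $t\ge0$. There is a sequence of finite families, satisfying (A3) and (A2) with $C_\nu=56$, that has the following property. Suppose that $A,C<\infty$, and that for each of these families some ball $B(\tilde\theta,\tilde R)$ satisfies, for all laws obeying (A1),*
$$\sup_{\theta\in\Theta_{\rm eb}(t,\tau)}\mathbb P_\theta\big(\theta\notin B(\tilde\theta,\tilde R)\big)\le\tfrac1{25},\qquad
\sup_{\theta,I}\mathbb P_\theta\big(\tilde R^2>A\,a_I(\theta)+C\sigma^2(1+\rho(I))\big)\le\tfrac1{25}. \tag{4.2}$$
*Then $\tau>\tau^*$, and*
$$A\ge\frac{t+\nu/(2\alpha)}{(1+\nu)(\sqrt\tau-\sqrt{\tau^*})^2}.$$

The oracle size bound $\tilde R^2\le C(r^2(\theta)+\sigma^2)$ implies the size bound in (4.2) with $A=C$. Hence (2.1) is the exact range, even for $t=0$.

Let $A^*$ be the infimum of those $A$ for which (4.2) can be achieved for all families satisfying (A2) and (A3), with $C$ depending on the family only through $\nu$ and $C_\nu$. For $\tau>\tau^*$, Theorems 4.2 and 4.3 give
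$$\frac{t+\nu/(2\alpha)}{(1+\nu)(\sqrt\tau-\sqrt{\tau^*})^2}\ \le\ A^*\ \le\ \frac{t+3(2+\nu)/\alpha}{(\sqrt\tau-\sqrt{\tau^*})^2}.$$
The ratio of these bounds is bounded by a function of $\nu$ alone, and it tends to $1+\nu$ as $t\to\infty$. We do not determine $A^*$ exactly.

**Remark 4.2.** Remark 4.5 of [5] suggests passing to $\tau=1$ by rescaling the model. Theorem 4.3 rules this out, because $\tau^*>4$ when $\alpha\le1$.

### 4.4. Necessity of the EBR, and arbitrary families

We first show that (A3) cannot simply be deleted.

**Proposition 4.1.** *For each $K\ge2$ there are a family in $\mathbb R^2$ and a noise law satisfying (A1) and (A2), with $\alpha=\nu=1$ and $C_\nu=3$, and two points $\theta_\pm$ with the following properties. Both lie in $\Theta_{\rm eb}(0,\tau)$ for every $\tau$, both have $r^2(\theta_\pm)=\sigma^2$, and every random ball satisfies*
$$\min_\pm\mathbb P_{\theta_\pm}\big(\theta_\pm\in B(\tilde\theta,\tilde R),\ \tilde R<K\sigma\big)\le3/4.$$

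**Remark 4.3.** Taking $\tilde R$ constant shows that the estimation result [5, Theorem 4.1], stated under (A1) and (A2) only, needs a further hypothesis. The proof of [5, Lemma 5.1] uses $\|\mathrm P_{I,J}x\|^2\le\|\mathrm P_Ix\|^2+\|\mathrm P_Jx\|^2$, which holds for commuting projections but not in general. Theorem 4.1 above gives the oracle rate under (P). Our proofs use none of the theorems of [5].

Say that a set $\Theta_0$ is *non-deceptive* for a class of laws if there are $A,m>0$, $H\ge1$ and random sets $\mathcal C_M$ such that, for all laws in the class and all $M\ge0$,
$$\sup_{\theta\in\Theta_0}\mathbb P_\theta(\theta\notin\mathcal C_M)\le He^{-mM},$$
$$\sup_{\theta\in\mathbb R^N}\mathbb P_\theta\Big(\mathcal C_M\not\subseteq B\big(\theta,\sqrt{A(r^2(\theta)+\sigma^2(1+M))}\big)\Big)\le He^{-mM}.$$
For a ball, the second requirement says that the radius and the error of the center are both of oracle order. Define the *deceptiveness index*
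$$D(\theta)=\sup_{v\in\mathbb R^N}\frac{\|v\|^2}{r^2(\theta+v)+\sigma^2(1+W(v/2))}.$$
It is large when the noise can confuse $\theta$ with a distant parameter that has a small oracle rate.

**Theorem 4.4.** *Consider the statements*

(a) *$\Theta_0$ is non-deceptive for $\mathcal U$;*

(b) *$\sup_{\theta\in\Theta_0}D(\theta)\le A'$ for some $A'\in(0,\infty)$;*

(c) *$\Theta_0\subseteq\Theta_{\rm eb}(t,\tau)$ for some $t\ge0$ and some $\tau>4/\alpha$.*

*Then the following hold.*

(i) *For every family, (a) and (b) are equivalent.*

(ii) *Under (A3), both are equivalent to (c).*

(iii) *Let (A2) and (A3) hold, and replace $\mathcal U$ in (a) by the class of laws satisfying (A1). Then (a) implies (c). Conversely, (c) implies (a) if $\tau>\tau^*$, or if $\Theta_0$ is a single point.*

*In each implication, the constants of the conclusion depend only on those of the premise and on $\alpha,C_0$ (in (iii), on $\alpha,\nu,C_\nu$). They do not depend on $N$, $\sigma$, $\Theta_0$ or the family.*

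By Proposition 3.1(iii), part (i) gives a confidence set of oracle size under (A1) and (A2) alone, with coverage wherever $D$ is bounded. Part (iii) and Theorem 4.3 show that the setting of [5] has two thresholds. For covering one parameter it is $4/\alpha$, for every family. For covering the whole EBR class at once it is $\tau^*$ in the worst case over families. We do not compute the second threshold for each individual family.

### 4.5. Gaussian noise

Let $h(u)=u-\log(1+u)$. For $\nu>0$, let $\tau_G>0$ solve $h(\tau_G)=2\nu$.

**Theorem 4.5.** *Let $\xi$ be standard normal.*

(i) *Let (A2) hold, let $\rho(I)\ge\dim\mathbb L_I$ for all $I$, and let $\tau>\tau_G$. Define $\hat\theta$ and $\kappa$ with $\alpha=0.4$. Then there are $\lambda,\delta>0$, depending only on $\nu$ and $\tau$, and a statistic $\hat\rho$, for which parts (i) and (ii) of Theorem 4.2 hold with $\psi(x)=2C_\nu e^{-x}$.*

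(ii) *Let $\tau\le\tau_G$. There are $\gamma>0$ and a sequence of families with $\rho(I)=\dim\mathbb L_I$ and $r(0)=0$, satisfying (A3) and (A2) with $C_\nu=e^2$, such that the following holds. For any $C$ and all but finitely many of these families, no ball satisfies both*
$$\sup_{\theta\in\Theta_{\rm eb}(0,\tau)}\mathbb P_\theta\big(\theta\notin B(\tilde\theta,\tilde R)\big)\le\gamma\quad\text{and}\quad\mathbb P_0(\tilde R^2>C\sigma^2)\le\gamma.$$

## 5. Proofs

Dividing $Y$ by $\sigma$, we assume that $\sigma=1$.

### 5.1. Technical lemmas

**Lemma 5.1.** *For every $I$,*
$$\|\hat\theta-\theta\|^2\le a_I(\theta)+\|\mathrm P_I\xi\|^2+\mathrm{pen}(I)+\max_J\{2\|\mathrm P_{I,J}\xi\|^2-\mathrm{pen}(J)\}.$$

*Proof.* Write $y_J=\mathrm P_JY$. Zero is a subgradient of the objective in (3.1) at $\hat\theta$. Hence $\hat\theta=\sum_Jw_Jy_J$ for probability weights $w_J$ supported on the structures that attain the maximum. Put $V=\sum_Jw_J\|y_J-\hat\theta\|^2$, so that
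$$\sum_Jw_J\|y_J-z\|^2=V+\|\hat\theta-z\|^2\quad\text{for all }z. \tag{5.1}$$
If $w_J>0$, then $\|\hat\theta-y_I\|^2-2\,\mathrm{crit}(I)\le\|\hat\theta-y_J\|^2-2\,\mathrm{crit}(J)$. Averaging gives
$$\sum_Jw_J\big(\mathrm{crit}(J)-\mathrm{crit}(I)\big)\le\tfrac12V-\tfrac12\|\hat\theta-y_I\|^2.$$
We also have
$$\mathrm{crit}(J)-\mathrm{crit}(I)=\|y_J-\theta\|^2-\|y_I-\theta\|^2-2\langle\xi,y_J-y_I\rangle+\mathrm{pen}(J)-\mathrm{pen}(I).$$
Combine the last two displays and use (5.1) with $z=\theta$ and with $z=y_I$. This yields
$$\|\hat\theta-\theta\|^2\le\|y_I-\theta\|^2+\mathrm{pen}(I)+\sum_Jw_J\big\{2\langle\xi,y_J-y_I\rangle-\tfrac12\|y_J-y_I\|^2-\mathrm{pen}(J)\big\}.$$
For $z\in\mathbb L_I+\mathbb L_J$ we have $2\langle\xi,z\rangle-\frac12\|z\|^2\le2\|\mathrm P_{I,J}\xi\|^2$. Finally, $\|y_I-\theta\|^2=a_I(\theta)+\|\mathrm P_I\xi\|^2$. ∎

**Lemma 5.2.** *Let $I$ be a $\tau$-oracle of $\theta$ and let $J$ be arbitrary. Then*
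$$\|\mathrm Q_{J,I}\theta\|^2\ge\tau(\rho(I)-\rho(J)).$$
*Under (A3), also $\|\mathrm P_J(\theta-\mathrm P_I\theta)\|^2\le\|\mathrm Q_{I,J}\theta\|^2\le\tau\rho(J)$.*

*Proof.* By the definition of a $\tau$-oracle,
$$\|\mathrm Q_{J,I}\theta\|^2=\|\mathrm P_{I,J}\theta\|^2-\|\mathrm P_J\theta\|^2\ge a_J(\theta)-a_I(\theta)\ge\tau(\rho(I)-\rho(J)).$$
Next, $\mathrm P_J(\theta-\mathrm P_I\theta)=\mathrm P_J\mathrm Q_{I,J}\theta$. With $I'$ from (A3),
$$\|\mathrm Q_{I,J}\theta\|^2\le a_I(\theta)-a_{I'}(\theta)\le\tau(\rho(I')-\rho(I))\le\tau\rho(J).\qquad∎$$

**Lemma 5.3.** *Let $H\ge1$, $m>0$ and $L=m^{-1}\log(5H)$. Given $\theta_1,\theta_2$, put $w=W((\theta_2-\theta_1)/2)$ and $M=L(1+w)$. There is a law in $\mathcal U$ with the following property. If the output of a procedure lies in a set $F_i$ with $\mathbb P_{\theta_i}$-probability at least $1-He^{-mM}$, for $i=1,2$, then $F_1\cap F_2\ne\varnothing$. If $w=0$, this law satisfies (A1).*

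*Proof.* Let $\xi=\pm(\theta_2-\theta_1)/2$ with probability $e^{-w}/2$ each, and $\xi=0$ otherwise. This law satisfies (U), and it satisfies (A1) if $w=0$. Under either parameter, $Y=(\theta_1+\theta_2)/2$ with probability at least $e^{-w}/2$. Since $He^{-mM}\le e^{-w}/5$, the output at this value of $Y$ misses each $F_i$ with probability at most $2/5$. ∎

### 5.2. Proofs of the theorems and propositions

**Proof of Proposition 3.1.** In both (i) and (ii) we have
$$\mathbb E\exp\{\alpha\|\mathrm P_{I,J}\xi\|^2\}\le e^{\rho(I)+\rho(J)}. \tag{5.2}$$
In (i) this follows from $\|\mathrm P_{I,J}\xi\|\le\|\mathrm P_{I'}\xi\|$. In (ii), let $g$ be an independent standard normal vector and let $\mathrm P$ be a projection of rank $d$. For $\alpha=0.4$,
$$\mathbb Ee^{\alpha\|\mathrm P\xi\|^2}=\mathbb Ee^{\sqrt{2\alpha}\langle\mathrm Pg,\xi\rangle}\le\mathbb Ee^{\alpha\|\mathrm Pg\|^2}=5^{d/2}\le e^d,$$
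which gives (5.2). By (5.2) and Markov's inequality, $\mathbb P(E_I(x)^c)\le\sum_Je^{-\nu\rho(J)-x}\le C_\nu e^{-x}$.

For (iii), sum over $J$ the bounds $\mathbb P(\alpha\|\mathrm P_J\xi\|^2>(1+\nu)(\rho(J)+x))\le e^{-\nu\rho(J)-x}$. For (iv), (A3) gives $\alpha\|\mathrm P_{I,J}\xi\|^2\le\rho(I)+\rho(J)+W(\xi)$. ∎

**Proof of Theorem 4.1.** (i) On $E_I(M)$, the maximum in Lemma 5.1 is at most $2(\rho(I)+M)/\alpha$. Taking $J=I$ in the definition of $E_I(M)$ gives $\alpha\|\mathrm P_I\xi\|^2\le(2+\nu)\rho(I)+M$. Therefore
$$\|\hat\theta-\theta\|^2\le a_I(\theta)+\kappa(\rho(I)+M)\quad\text{on }E_I(M). \tag{5.3}$$

(ii) Fix $v$, $I$ and $J$. Write $\mathrm P_{I,J}v=x_I+x_J$ with $x_I\in\mathbb L_I$ and $x_J\in\mathbb L_J$, and put $u=v-\mathrm P_{I,J}v$. The points $\theta_1=-2x_I-u$ and $\theta_2=2x_J+u$ satisfy $\theta_2-\theta_1=2v$ and $a_I(\theta_1)=a_J(\theta_2)=\|u\|^2$.

By Lemma 5.3, with $M=L(1+W(v))$, some point $z$ satisfies
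$$\|z-\theta_1\|^2\le\|u\|^2+\kappa(\rho(I)+M),\qquad\|z-\theta_2\|^2\le\|u\|^2+\kappa(\rho(J)+M).$$
Since $\|u\|^2+\|\mathrm P_{I,J}v\|^2=\|v\|^2\le\frac12\|z-\theta_1\|^2+\frac12\|z-\theta_2\|^2$, we get
$$\|\mathrm P_{I,J}v\|^2\le\kappa(1+L)\big(\rho(I)+\rho(J)+1+W(v)\big).$$
This holds for all $v,I,J$. Take $v=\xi$ and apply (U). ∎

**Proof of Theorem 4.2.** (i) Let $J$ be a $\tau$-oracle of $\theta$ with $a_J(\theta)\le t(1+k)$, where $k=\rho(J)$. We work on the event $E_J(\delta M)\subseteq E_J(M)$.

Suppose that $k>M$, and take any $I$ with $\rho(I)\le\delta k$. Lemma 5.2 and the definition of $E_J(\delta M)$ give
$$\|\mathrm Q_{I,J}\theta\|^2\ge\tau(1-\delta)k,\qquad\alpha\|\mathrm Q_{I,J}\xi\|^2\le(1+(2+\nu)\delta)k.$$
By the triangle inequality and (3.2), $J$ is significant, so $\hat\rho\ge k$.

Thus $k\le\hat\rho+M$, whether or not $k>M$. By (5.3),
$$\|\hat\theta-\theta\|^2\le t(1+k)+\kappa(k+M)\le\hat R_M^2.$$

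(ii) We work on $E_I(M)$. Let $J$ have complexity $k>\max\{a_I(\theta)/\lambda,\ (\rho(I)+M)/\delta\}$. Then $\rho(I)\le\delta k$, and
$$\|\mathrm Q_{I,J}\theta\|^2\le\lambda k,\qquad\alpha\|\mathrm Q_{I,J}\xi\|^2\le(1+\nu+\delta)k. \tag{5.4}$$
By (3.2), $\|\mathrm Q_{I,J}Y\|<c\sqrt k$. So no such $J$ is significant.

(iii) The first inequality in (5.4) now holds for every $J$, by Lemma 5.2 with $\lambda$ in place of $\tau$. The rest of the argument for (ii) needs only $k>(\rho(I)+M)/\delta$. ∎

**Proof of Theorem 4.3.** Multiplying $Y$ by $\sqrt\alpha$ replaces $(\alpha,t,\tau,A,C)$ by $(1,\alpha t,\alpha\tau,A,\alpha C)$. So we may assume that $\alpha=1$.

*The families.* For an integer $k\ge1$ let $n=\lceil e^{\nu k}\rceil$. Let $f,e_0,e_1,\dots,e_{2n}$ be an orthonormal basis of $\mathbb R^{2n+2}$. For $J\subseteq\{1,\dots,2n\}$ put $\rho(J)=k|J|$, and let
$$\mathbb L_\varnothing=\{0\},\qquad\mathbb L_J=\operatorname{span}\{e_0,\ e_j:j\in J\}\quad(J\ne\varnothing).$$
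Add the whole space, with complexity $k(2+2\nu+t+t/\tau)$. Condition (A3) holds, and the sum in (A2) is at most $1+(1+e^{-\nu k})^{2n}\le1+e^4<56$.

*The parameters.* Fix $b>\sqrt{1+\nu}\,(\sqrt\tau-\sqrt{\tau^*})_+$ and put $\ell=\sqrt{(1+b)^2+\nu}$. Since $\ell\ge\sqrt{1+\nu}+b/\sqrt{1+\nu}$, we have $(1+\ell)^2>\tau$. For $1\le l\le2n$ let $z_l=\sqrt k\,((1+b)e_0+\sqrt\nu e_l)$, so that $\|z_l\|=\ell\sqrt k$. For $1\le i\le n<j\le2n$ define
$$\theta_0=b\sqrt k\,e_0,\qquad\theta_i=(1+\ell^{-1})z_i+\sqrt{tk}\,f,\qquad\theta_j=(1+\ell^{-1})z_j-\sqrt{tk}\,f,$$
$$y_{ij}=\sqrt k\,\big((1+b)e_0+\sqrt\nu e_i+\sqrt\nu e_j\big).$$
For $l\ge1$, the quantity $a_J(\theta_l)+\tau\rho(J)$ equals $(t+\tau)k$ at $J=\{l\}$. It equals $(t+(1+\ell)^2)k>(t+\tau)k$ at $J=\varnothing$, and it also exceeds $(t+\tau)k$ at every other structure. So $\{l\}$ is the unique $\tau$-oracle of $\theta_l$, with approximation error $tk$. Hence $\theta_l\in\Theta_{\rm eb}(t,\tau)$.

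*The noise laws.* Under each parameter let $V$ be $y_{ij}$ minus that parameter. Any index not fixed by the parameter is drawn independently and uniformly from its range. Thus
$$V=\sqrt k\,(e_0+\sqrt\nu e_i+\sqrt\nu e_j)\ \text{ under }\theta_0,\qquad V=-z_i/\ell+\sqrt{\nu k}\,e_j-\sqrt{tk}\,f\ \text{ under }\theta_i,$$
and symmetrically under $\theta_j$. Put $\xi=\varepsilon V$, where $\varepsilon$ is independent of $V$, equals $\pm1$ with probability $1/8$ each, and equals $0$ otherwise.

We check (A1) for $J\ne\varnothing$. In all cases, $\|\mathrm P_JV\|^2$ is at most $k$ plus $\nu k$ for each random index that falls in $J$. If $J$ contains $q$ points of the range of a random index $j$, then
$$\mathbb Ee^{\nu k1\{j\in J\}}\le1+qe^{\nu k}/n\le2^q.$$
Hence $\mathbb Ee^{\|\mathrm P_JV\|^2}\le e^k2^{|J|}\le2e^{k|J|}$, and
$$\mathbb Ee^{\|\mathrm P_J\xi\|^2}\le\tfrac34+\tfrac12e^{k|J|}\le e^{k|J|}.$$
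For the whole space, (A1) follows from $\|V\|^2\le k(1+2\nu+t)$. For $J=\varnothing$ it is trivial.

*Conclusion.* Compute the ball from the data $y_{ij}$, with $(i,j)$ uniform. Consider three events: the ball misses $\theta_i$; the ball misses $\theta_j$; and $\tilde R^2>Ab^2k+C$. Since $\mathbb P(\varepsilon=1)=1/8$, each has probability at most $8/25$ by (4.2). For the third event we use $\theta=\theta_0$ and $I=\varnothing$.

So for some outcome none of the three occurs, and therefore
$$Ab^2k+C\ge\tfrac14\|\theta_i-\theta_j\|^2\ge(t+\nu/2)k.$$
Letting $k\to\infty$ gives $A\ge(t+\nu/2)/b^2$. If $\tau\le\tau^*$, then $b$ can be arbitrarily small, which contradicts $A<\infty$. If $\tau>\tau^*$, let $b$ decrease to $\sqrt{1+\nu}\,(\sqrt\tau-\sqrt{\tau^*})$. ∎

**Proof of Proposition 4.1.** Let $\theta_\pm=K(\sqrt{K^2-1},\pm1)$. The family consists of the two lines spanned by $\theta_+$ and by $\theta_-$, each with complexity $1$, and the plane, with complexity $K^2$. The unique $\tau$-oracle of each point is its own line.

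Let $\xi=\pm(0,K)$ with probability $1/2$ each. Its projection onto either line has norm $1$, so (A1) holds. Under both parameters, $Y=(K\sqrt{K^2-1},0)$ with probability $1/2$. A ball of radius less than $K$ contains at most one of the two points. So for one of them, the event in question has conditional probability at most $1/2$ at this value of $Y$. ∎

**Proof of Theorem 4.4.** *(a) implies (b).* Let $\theta\in\Theta_0$ and $v\in\mathbb R^N$. Apply Lemma 5.3 with $\theta_1=\theta$ and $\theta_2=\theta+v$. It gives a set that contains $\theta$ and lies in the prescribed ball around $\theta+v$, for $M=L(1+W(v/2))$. Hence, with $A'=A(1+L)$,
$$\|v\|^2\le A'\big(r^2(\theta+v)+1+W(v/2)\big). \tag{5.5}$$

*(b) implies (a).* Take $\mathcal C_M=\{\vartheta\in\Theta_0:W(Y-\vartheta)\le M\}$. Let $\theta$ be the true parameter. The event $\{W(\xi)\le M\}$ has probability at least $1-C_0e^{-M}$. On this event, $\theta\in\mathcal C_M$ if $\theta\in\Theta_0$. Also, every $\vartheta\in\mathcal C_M$ has $W((\theta-\vartheta)/2)\le M$, because $W$ is even and convex. The definition of $D(\vartheta)$ then gives $\|\theta-\vartheta\|^2\le A'(r^2(\theta)+1+M)$.

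*(b) implies (c) under (A3).* Put $\eta=(2A')^{-1/2}$ and $\tau=4(1+\eta)^2/\alpha$. Let $I$ be a $\tau$-oracle of $\theta\in\Theta_0$, and let $u=(\theta-\mathrm P_I\theta)/(1+\eta)$. By Lemma 5.2, $\|\mathrm P_Ju\|^2\le4\rho(J)/\alpha$ for all $J$, so $W(u/2)=0$.

Since $\theta-u=\mathrm P_I\theta+\eta u$, we have $r^2(\theta-u)\le\eta^2\|u\|^2+\rho(I)$. Inequality (5.5) with $v=-u$ gives
$$\|u\|^2\le\tfrac12\|u\|^2+A'(1+\rho(I)).$$
Therefore $a_I(\theta)=(1+\eta)^2\|u\|^2\le t(1+\rho(I))$, with $t=(1+\sqrt{2A'})^2$.

*(c) implies (a) under (A3).* By Proposition 3.1(iv), (P) holds with $\nu=0$, and then $\tau^*=4/\alpha$. Take $\mathcal C_M=B(\hat\theta,\hat R_M)$. Coverage is Theorem 4.2(i). The second requirement follows from Theorem 4.1(i) and Theorem 4.2(ii), with $I$ a $1$-oracle. This proves (i) and (ii).

*Part (iii).* The derivation of (c) used (5.5) only for vectors with $W(v/2)=0$. For these, the law in Lemma 5.3 satisfies (A1). So (a) implies (c). If $\tau>\tau^*$, the converse follows as in the previous paragraph, using Proposition 3.1(i).

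Finally, let $\Theta_0$ be a single point, and let $J$ be its $\tau$-oracle from the definition of the EBR. Since $\tau>4/\alpha$, we can choose $\lambda,\delta,c$ satisfying (3.2) with $1+\nu+\delta$ replaced by $1+(1+\nu)\delta$. Put $\hat\rho=\rho(J)$ if this particular $J$ is significant, and $\hat\rho=0$ otherwise.

The proof of coverage in Theorem 4.2 is unchanged. In the proof of the size bound, use $E_J(M)$ in place of $E_I(M)$. On that event the second inequality in (5.4) becomes $\alpha\|\mathrm Q_{I,J}\xi\|^2\le(1+(1+\nu)\delta)k$, as required. Together with Theorem 4.1(i), this gives (a). ∎

**Proof of Theorem 4.5.** (i) Let $d$ be the rank of $\mathrm Q_{I,J}$, and put $Z_{I,J}=\|\mathrm Q_{I,J}Y\|^2-d$. Write $\mu=\|\mathrm Q_{I,J}\theta\|^2$ and $k=\rho(J)\ge d$. For $s<1/2$, let $\varphi(s)=-s-\frac12\log(1-2s)\ge0$. The noncentral chi-square law gives
$$\log\mathbb Ee^{sZ_{I,J}}=d\varphi(s)+\frac{s\mu}{1-2s}\le k\varphi(s)+\frac{s\mu}{1-2s}. \tag{5.6}$$

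Fix $c\in(\tau_G,\tau)$, and then $s_0>0$ with $c+s_0<\tau/(1+2s_0)$. Choose $\lambda>0$ and $\delta\in(0,1)$ so small that
$$\frac{h(c)-c\lambda}{2}\ge\nu+\delta,\qquad s_0\Big(\frac{\tau(1-\delta)}{1+2s_0}-c-s_0\Big)\ge(1+\nu)\delta. \tag{5.7}$$
Define $\hat\rho$ as in Section 3.3, with the inequality in (3.3) replaced by $Z_{I,J}\ge c\rho(J)$.

*Size.* Fix $I$, and let $J$ have complexity $k>\max\{a_I(\theta)/\lambda,\ (\rho(I)+M)/\delta\}$. Then $\rho(I)\le\delta k$ and $\mu\le\lambda k$. For $s=c/(2(1+c))$ we have $sc-\varphi(s)=h(c)/2$ and $s/(1-2s)=c/2$. By (5.6) and (5.7),
$$\mathbb P_\theta(J\text{ is significant})\le\mathbb P_\theta(Z_{I,J}\ge ck)\le e^{-(\nu+\delta)k}\le e^{-\nu\rho(J)-M}.$$
The sum over these $J$ is at most $C_\nu e^{-M}$.

*Coverage.* Let $J$ be the $\tau$-oracle from the definition of the EBR, and suppose that $k=\rho(J)>M$. If $\rho(I)\le\delta k$, then $\mu\ge\tau(1-\delta)k$ by Lemma 5.2. Use (5.6) with $s=-s_0$, the bound $\varphi(-s_0)\le s_0^2$, and (5.7). This gives
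$$\mathbb P_\theta(Z_{I,J}<ck)\le e^{-(1+\nu)\delta k}.$$
By (A2), there are at most $C_\nu e^{\nu\delta k}$ such $I$. Hence $\mathbb P_\theta(k>\hat\rho+M)\le C_\nu e^{-\delta M}$, which is also trivially true if $k\le M$. By Proposition 3.1(ii), the bound (5.3) for the structure $J$ fails with probability at most $C_\nu e^{-M}$. We conclude as in Theorem 4.2(i).

(ii) For an integer $k\ge1$, split $\mathbb R^{nk}$ into $n=\lceil e^{\nu k}\rceil$ coordinate blocks of size $k$. For $J\subseteq\{1,\dots,n\}$, let $\mathbb L_J$ be the sum of the blocks in $J$, and let $\rho(J)=k|J|$. Then (A3) holds, and the sum in (A2) is $(1+e^{-\nu k})^n\le e^2$. The class $\Theta_{\rm eb}(0,\tau)$ contains $0$, and it contains every $\theta$ supported on one block with $\|\theta\|^2>\tau_Gk$.

Draw a block $j$ uniformly. Give $\theta$ independent $\mathrm N(0,\tau_G)$ coordinates on that block and zeros elsewhere. Write $\Pr$ for the resulting joint law, and $Y^{(j)}$ for block $j$ of $Y$. Consider the event
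$$G=\{\|\theta\|^2>\tau_Gk,\ \|Y^{(j)}\|^2\le(1+\tau_G)k\}.$$
The pairs $(\theta_l^2,Y_l^2)$ in the block are i.i.d., with mean $(\tau_G,1+\tau_G)$ and nonsingular covariance. By the central limit theorem, $\Pr(G)\to p>0$ as $k\to\infty$.

Given $j$, the density of $Y$ with respect to $\mathbb P_0$ is
$$\Lambda_j=(1+\tau_G)^{-k/2}\exp\Big\{\frac{\tau_G\|Y^{(j)}\|^2}{2(1+\tau_G)}\Big\}.$$
On $G$ we have $\Lambda_j\le e^{kh(\tau_G)/2}=e^{\nu k}$. Put $S=n^{-1}\sum_j\Lambda_j1\{\Lambda_j\le e^{\nu k}\}$. Under $\mathbb P_0$ the $\Lambda_j$ are independent with mean one, so $\mathbb E_0S^2\le1+e^{\nu k}/n\le2$.

Suppose that a ball has both stated properties, and let $F=\{0\in B(\tilde\theta,\tilde R),\ \tilde R^2\le C\}$. Then $\mathbb P_0(F^c)\le2\gamma$. If $\tau_Gk>4C$, then on $F\cap G$ the ball misses $\theta$, and $\theta\in\Theta_{\rm eb}(0,\tau)$. So $\Pr(F\cap G)\le\gamma$. By the Cauchy–Schwarz inequality,
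$$\Pr(G)\le\gamma+\mathbb E_0[S1_{F^c}]\le\gamma+2\sqrt\gamma.$$
If $\gamma+2\sqrt\gamma<p$, this is false for all large $k$. ∎

# Part II. Applications

## 6. Signal+noise with clustering structure

In [5, Section 14], a structure is a partition $I=(I_0,\dots,I_m)$ of $\{1,\dots,n\}$, and $\mathbb L_I$ consists of the vectors that are constant on each of $I_1,\dots,I_m$. The complexity is
$$\rho(I)=\min\{|I_0|+m,n\}+\log\binom{n}{|I_0|,\dots,|I_m|}+\log\binom{n+m}{m}.$$
Coverage under the EBR was left open there, because (A3) could not be verified.

Here $\rho(I)\ge\dim\mathbb L_I$ and $\sum_Ie^{-\rho(I)}\le1$. For standard Gaussian noise, Theorem 4.5 therefore gives a ball of oracle size with coverage over $\Theta_{\rm eb}(t,\tau)$ for every $\tau\ge3.51$. For the sub-Gaussian noise of Proposition 3.1(ii), Theorem 4.2 gives the same for every $\tau\ge14.6$.

## 7. Matrix+noise with clustering structure: biclustering

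Here $\mathbb L_I$ consists of the $n_1\times n_2$ matrices that are constant on the blocks formed by a row partition and a column partition. The complexity in [5, Section 21] dominates the dimension and satisfies (A2) with $\nu=1$.

The space of matrices with constant rows has complexity $n_1$, and the space of matrices with constant columns has complexity $n_2$. The only member of the family that contains both is the whole space, with complexity $n_1n_2$. So (A3) fails for $n_1,n_2\ge3$.

Proposition 3.1(ii) does not need (A3), and the conclusions of Section 6 hold for this family too. By Hoeffding's lemma, the sub-Gaussian case includes independent Bernoulli observations, with $\sigma=1/2$.

## 8. Signal+noise with smoothness structure

Let $\mathbb L_I$ be spanned by the first $I$ basis vectors, with $\rho(I)=I$ for $0\le I\le N$. Then (A3) holds, and (A2) holds for every $\nu>0$ with $C_\nu=(1-e^{-\nu})^{-1}$. Since $\tau^*\to4/\alpha$ as $\nu\to0$, Theorem 4.4(iii) becomes a complete characterization.

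**Corollary 8.1.** *For the smoothness structure, a set $\Theta_0$ is non-deceptive for the laws satisfying (A1) if and only if $\Theta_0\subseteq\Theta_{\rm eb}(t,\tau)$ for some $t\ge0$ and some $\tau>4/\alpha$. The constants on either side depend only on $\alpha$ and on those on the other side.*

Since $\tau_G\to0$ as $\nu\to0$, Theorem 4.5 allows every $\tau>0$ when the noise is known to be standard Gaussian. For this structure, the threshold $4/\alpha$ is thus due entirely to not knowing the law of the noise.
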